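\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{On the Burau representation of $B_n$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every prime $p$ and every $n\ge\min\{2p+5,\ 12\log_2p+56\}$, we determine the image of the Burau representation of $B_n$ modulo $p$: it is all of Salter's unitary target group. Thus Salter's question over $\F_p$ has a positive answer in this range. For $n=4,5$ and odd $p$, we show that the answer is negative. We also prove that for $n\ge12$, reduction modulo any prime strictly enlarges the kernel of the Burau representation, which never happens for $n=3$.
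\end{abstract}

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $\sigma_1,\dots,\sigma_{n-1}$. The \emph{Burau representation} $\beta_n:B_n\to\GL(n,\Z[t,t^{-1}])$ is defined by
\[
\sigma_i\mapsto I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.
\]
Reducing the coefficients modulo a prime $p$ gives a representation $\beta_{n,p}$ over $\F_p[t,t^{-1}]$. This paper concerns its kernel and its image.

Magnus--Peluso \cite{MP} proved that $\beta_3$ is faithful. By the work of Moody \cite{Moo}, Long--Paton \cite{LP} and Bigelow \cite{Big}, $\beta_n$ is unfaithful for $n\ge5$. A recent preprint of Bharathram--Birman--Brendle \cite{BBB} gives a proof that $\beta_4$ is faithful. Modulo primes, Lee \cite{Lee} showed that the faithfulness of $\beta_{3,p}$ is decidable and verified it for $p\le13$; in fact it holds for every $p$, by Bharathram--Birman \cite{BB}. On the other hand, $\beta_{4,p}$ is unfaithful for $p=2,3$ by Cooper--Long \cite{CL1,CL2}, and for $p=5$ by Gibson--Williamson--Yacobi \cite{GWY}.

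For general $n$, the question is whether reduction modulo $p$ is injective on $\beta_n(B_n)$. For $n=3$ this is exactly the faithfulness problem of \cite{Lee}. We know of no earlier example where injectivity fails for a prime $p\ge7$. Our first theorem treats all primes with a fixed number of strands.

\begin{theorem}\label{thm:kernel}
For every prime $p$ and every $n\ge12$, we have $\ker\beta_{n,p}\supsetneq\ker\beta_n$.
\end{theorem}

As in \cite{Moo,LP,Big}, the kernel element is a commutator which comes from a vanishing pairing. The vanishing is caused by the Frobenius identity for traces, the mechanism behind Murasugi's congruence for periodic knots \cite{Mur}.

Our main result is about the image, whose description is a problem of Birman \cite[Problem 14]{Bir}. Squier \cite{Squ} discovered that Burau matrices are unitary. Let $J_n$ have entries $1$ on the diagonal, $-t^{-1}$ above it and $-t$ below it. Let the bar denote $t\mapsto t^{-1}$, and put $v=(t,t^2,\dots,t^n)$ and $\one=(1,\dots,1)^T$. Then $\beta_{n,p}(B_n)$ lies in the \emph{target group}
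\[
\Gamma_{n,p}:=\left\{A\in\GL(n,\F_p[t,t^{-1}]) : vA=v,\ A\one=\one,\ \ov AJ_nA^T=J_n,\ A|_{t=1}\in S_n\right\},
\]
where $S_n$ is the group of permutation matrices. Salter \cite{Sal} introduced the corresponding group over $\Z[t,t^{-1}]$. He proved that the Burau image is $(t-1)$-adically dense in it for $n\ge5$, and asked whether $B_n$ surjects onto its central quotient. Lee answered this negatively for $n=3$ \cite{Lee3}, and for $n=4$ assuming that $\beta_4$ is faithful \cite{Lee4}.

The \emph{Salter-type problem modulo $p$}, posed in \cite{Lee} for all $n$ and $p$, asks whether $B_n$ surjects onto the central quotient of $\Gamma_{n,p}$. For $n=3$, the answer is positive if and only if $p=2$ \cite[Theorem 1.2]{Lee}. For $n=4$, Cooper--Long \cite{CL1,CL2} compared the reduced Burau image with the whole unitary group modulo scalars. They found equality for $p=2$ and inequality for $p=3,5$, and conjectured inequality for all odd $p$. To our knowledge, no case with $n\ge5$ has been settled. Put
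\[
n(p):=\min\{2p+5,\ 12\log_2p+56\}.
\]

\begin{theorem}\label{thm:image}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $n\ge n(p)$, then $\beta_{n,p}(B_n)=\Gamma_{n,p}$.
\item[(b)] If $p$ is odd and $n=4$ or $5$, then $B_n$ does not surject onto the central quotient of $\Gamma_{n,p}$.
\end{enumerate}
\end{theorem}

Thus, for each prime $p$, Birman's problem modulo $p$ is solved for all but $O(\log p)$ values of $n$. Part (b), together with Lemma \ref{lem:center}, confirms the conjecture of Cooper--Long.

\begin{corollary}\label{cor}
Suppose $n\ge n(p)$. Then membership in $\beta_{n,p}(B_n)$ is decidable, the group $\beta_{n,p}(B_n)$ is finitely presented, and $\ker\beta_{n,p}$ is the normal closure of finitely many braids.
\end{corollary}

The outline of the proof of (a) is modeled on Venkataramana's theorem \cite{Ven} on the Burau image at complex roots of unity: find unipotent elements, and deduce arithmeticity. His unipotent elements exist because the form degenerates on a block of consecutive strands, which cannot happen when $t$ is an indeterminate. The main new step is Theorem \ref{thm:isotropic}, where a braid on $O(\log p)$ strands builds an isotropic vector from an expression of $2p$ as a sum of three squares. Theorems of Raghunathan and Prasad--Raghunathan then show that the image contains a congruence subgroup. We compute the congruence quotients by a version of Eichler's transitivity criterion \cite{Eic} away from $t=1$, and by Salter's filtration at $t=1$. Our arguments leave open the image for $6\le n<n(p)$ and for $(n,p)=(5,2)$, as well as the faithfulness of $\beta_{4,p}$ for $p\ge7$.

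Section 2 collects basic facts on the invariant form. Section 3 constructs the braids we need. Section 4 proves that the image is arithmetic, and Section 5 computes its congruence quotients. Theorems \ref{thm:kernel} and \ref{thm:image} are proved in Sections 6 and 7.

\section{Preliminary Results}

Put
\[
R:=\F_p[t,t^{-1}],\qquad \pi:=1-t,\qquad \rho:=\pi\ov\pi=2-t-t^{-1},\qquad R_0:=\F_p[\rho].
\]
Then $t\ov\pi=-\pi$ and $R=R_0\oplus R_0t$. Matrices act on row vectors from the right, and $e_1,\dots,e_n$ is the standard basis. We write $\sigma_i$ also for its Burau matrix, and put $G:=\beta_{n,p}(B_n)$. Since $\det\sigma_i=-t$ has infinite order, the subgroup $G^1$ of matrices of determinant $1$ equals $[G,G]$.

Define
\[
\varepsilon(x):=\sum_ix_i,\qquad \ip xy:=\sum_{i<j}\ov{x_i}y_j+t\sum_{i>j}\ov{x_i}y_j,\qquad Q(x):=\sum_{i<j}\ov{x_i}x_j .
\]
Then $\ip yx=t\,\ov{\ip xy}$ and $\ip xx=Q(x)+t\,\ov{Q(x)}$. We call $x$ \emph{isotropic} if $\ip xx=0$. Since
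\[
(1+t)\ip xy=t\left(\ov{\varepsilon(x)}\,\varepsilon(y)-\ov xJ_ny^T\right),
\]
a matrix over $R$ which preserves $\varepsilon$ preserves $J_n$ if and only if it preserves $\ip\cdot\cdot$. With $\alpha_i:=e_i-e_{i+1}$, we have
\begin{equation}\label{eq:sigma}
\ip{\alpha_i}x=x_{i+1}-tx_i,\qquad x\sigma_i=x+\ip{\alpha_i}x\alpha_i,\qquad x\sigma_i^{-1}=x+t^{-1}\ip{\alpha_i}x\alpha_i .
\end{equation}

Let $L_{[a,b]}$ be the module of vectors supported on the positions $a,\dots,b$ with $\varepsilon=0$, and put $L:=L_{[1,n]}$. The module $L_{[a,b]}$ has the basis $\alpha_a,\dots,\alpha_{b-1}$ and is orthogonal to $e_j$ for $j\notin[a,b]$. By (\ref{eq:sigma}), $L^\perp$ is spanned by $v$, and $\delta:=\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}$ satisfies
\begin{equation}\label{eq:shift}
x\delta=t^{-1}(x_2,\dots,x_n,x_1)\qquad(x\in L).
\end{equation}
In particular, the \emph{full twist} $\delta^{-n}$ acts on $L$ as $t^n$. These facts on the form and the action hold over $\Z[t,t^{-1}]$ as well.

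We also use coefficient rings $\Lambda=\Lambda_0\otimes_{R_0}R=\Lambda_0\oplus\Lambda_0t$, where $\Lambda_0$ is a quotient or a localization of $R_0$. The map $b\mapsto t\ov b$ exchanges $1$ and $t$, so
\begin{equation}\label{eq:skew}
b+t\ov b=0\iff b\in\pi\Lambda_0 .
\end{equation}

\begin{definition}
The \emph{formal Burau group} $\mathcal B(\Lambda)$ consists of the matrices in $\GL(n,\Lambda)$ which fix $v$ and preserve $\varepsilon$ and $\ip\cdot\cdot$.
\end{definition}

Thus $\Gamma_{n,p}=\{A\in\mathcal B(R):A|_{t=1}\in S_n\}$. For $n=3$, this terminology and the statements on the determinant and the center below appear in \cite{Lee}.

\begin{lemma}\label{lem:det}
The determinant of each $A\in\mathcal B(R)$ is a power of $-t$.
\end{lemma}
\begin{proof}
Write $\det A=c(-t)^k$ with $c\in\F_p^\times$. Replacing $A$ by $A\oplus1$ if necessary, we may assume that $n$ is even. At $t=-1$ the form is alternating. It is nondegenerate, since its radical lies in $\F_pv$ and $\ip{e_1}v=1$. Hence $A|_{t=-1}$ is symplectic, and $c=1$.
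\end{proof}

\begin{lemma}\label{lem:center}
Let $n\ge3$. If $A\in\Gamma_{n,p}$ is central, or acts on $L$ as a scalar, then $A$ is a power of the full twist. Hence $B_n$ surjects onto the central quotient of $\Gamma_{n,p}$ if and only if $G=\Gamma_{n,p}$.
\end{lemma}
\begin{proof}
In both cases $\alpha_iA=\lambda_i\alpha_i$ for some $\lambda_i\in R$. Unitarity gives $\ov{\lambda_i}\lambda_i=1=\ov{\lambda_i}\lambda_{i+1}$, so $A$ acts on $L$ as a scalar $\lambda=\pm t^k$. Then $e_1A-\lambda e_1\in L^\perp=Rv$. Applying $\varepsilon$, we see that $1+t+\dots+t^{n-1}$ divides $1-\lambda$. Reducing $k$ modulo $n$ shows that $\lambda$ is a power of $t^n$. Finally, $A$ is determined by its action on $L$ and $v$.
\end{proof}

\begin{definition}
Let $f\in L$ be isotropic and let $y\in L\cap f^\perp$. A scalar $b$ is \emph{admissible} for $y$ if $b+t\ov b=\ip yy$. For such $b$, the \emph{Eichler transformation} $E(f,y,b)$ is
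\[
x\mapsto x+\ip fx\,y-t^{-1}\bigl(\ip yx+b\ip fx\bigr)f .
\]
\end{definition}

This makes sense over each $\Lambda$. By (\ref{eq:skew}), the admissible scalars form the coset $Q(y)+\pi\Lambda_0$. Whenever we write $E(f,y,b)$, the scalar $b$ is admissible.

\begin{lemma}
Each $E(f,y,b)$ is a unipotent element of $\mathcal B(\Lambda)$ of determinant $1$. For $A\in\mathcal B(\Lambda)$ and $c\in\Lambda$, we have
\begin{align}
E(f,y_1,b_1)E(f,y_2,b_2)&=E(f,\,y_1+y_2,\,b_1+b_2+\ip{y_2}{y_1}),\label{eq:prod}\\
[E(f,y_1,b_1),E(f,y_2,b_2)]&=E(f,0,d-t\ov d),\qquad d=\ip{y_2}{y_1},\label{eq:comm}\\
A^{-1}E(f,y,b)A&=E(fA,yA,b),\qquad E(cf,y,b)=E(f,\ov cy,c\ov cb),\label{eq:conj}\\
E(y,cf,0)&=E(f,-t^{-1}\ov cy,0)\qquad\text{if $y$ is isotropic.}\label{eq:swap}
\end{align}
\end{lemma}
\begin{proof}
Put $E=E(f,y,b)$. Expanding gives
\[
\ip{xE}{x'E}-\ip x{x'}=\ov{\ip fx}\,\ip f{x'}\left(\ip yy-b-t\ov b\right)=0 .
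\]
Since $f,y\in L$, the map $E$ preserves $\varepsilon$ and $v$. The map $E-I$ sends every vector into $\Lambda y+\Lambda f$, sends $y$ into $\Lambda f$, and kills $f$. So $E$ is unipotent, and $\det E=1$ by Sylvester's determinant identity. Formulas (\ref{eq:prod}), (\ref{eq:conj}) and (\ref{eq:swap}) follow by substitution, and (\ref{eq:comm}) follows from (\ref{eq:prod}).
\end{proof}

By the Chevalley--Warning theorem, the symmetric equations $\sum u_i=0=\sum_{i<j}u_iu_j$ have a nonzero solution in $\F_p^4$. For $n\ge4$, we may therefore fix an isotropic vector
\[
u=(u_1,u_2,u_3,1,0,\dots,0)\in L_{[1,4]},\qquad u_i\in\F_p .
\]
We take $(u_1,u_2,u_3)=(1,1,1)$ if $p=2$, and $(0,1,1)$ if $p=3$. For $n\ge5$, put
\[
w:=u\sigma_4^{-1}=u-\alpha_4,\qquad P:=Ru+Rw,\qquad L':=L\cap P^\perp .
\]
Then $w$ is isotropic and $\ip uw=1$. Hence $R^n=P\oplus P^\perp$ and $L=P\oplus L'$.

\section{Realizable Lists}

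Until Theorem \ref{thm:isotropic}, we work over $\Z[t,t^{-1}]$. The \emph{colors} of a vector $x$ are the scalars $t^{-i}x_i$. On two adjacent colors, $\sigma_i$ and $\sigma_i^{-1}$ act by the usual Alexander coloring rules
\begin{equation}\label{eq:color}
(a,b)\mapsto(\pi a+tb,\ a),\qquad (a,b)\mapsto(b,\ t^{-1}a+\ov\pi b).
\end{equation}

\begin{definition}
A list of Laurent polynomials is \emph{$k$-realizable} if it is a subsequence of the list of colors of $t^je_1g$, for some $j\in\Z$ and $g\in\beta_k(B_k)$. An operation on lists has \emph{cost} $c$ if it takes $k$-realizable lists to $(k+c)$-realizable lists.
\end{definition}

The first rule in (\ref{eq:color}) moves a color one place to the right without changing it. So we may always assume that the subsequence occupies the last positions. In particular, if $(a,b)$ is $k$-realizable, then
\begin{equation}\label{eq:pair}
\ip{\alpha_{k-1}}{e_1g}=t^j(b-a)\qquad\text{for some }g\in\beta_k(B_k),\ j\in\Z .
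\end{equation}

\begin{lemma}\label{lem:moves}
The following operations have the stated costs.
\begin{enumerate}
\item[(a)] Cost $0$: delete an entry; apply (\ref{eq:color}) to adjacent entries; \emph{merge} adjacent entries $a,b$ into the single entry $\pi a+tb$.
\item[(b)] Cost $1$: append $0$ at either end; replace the first entry $a$ by $ta$, or by the two entries $a,\ov\pi a$; replace the last entry $b$ by $t^{-1}b$, or by the two entries $\pi b,b$.
\item[(c)] On pairs: $(a,b)\mapsto(\pi(a+tb),b)$ has cost $1$, $(a,b)\mapsto(-\pi a,b)$ has cost $2$, and $(a,b)\mapsto(a,2\pi^2b)$ has cost $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the entries may be assumed consecutive. A zero is appended by adding a strand; on the left we use $e_2=e_1\sigma_1^{-1}$. The other operations in (b) come from applying (\ref{eq:color}) to $(0,a)$ or $(b,0)$. In particular, at cost $1$ we can multiply the first entry by $t$ or $\ov\pi$, or the last entry by $t^{-1}$ or $\pi$.

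For the first operation in (c), form $(a,\pi b,b)$ and merge its first two entries. For the second, use $t\ov\pi=-\pi$. For the third, form $(a,\pi b,b)$, pass to $(a,\pi b,t^{-1}\pi^2b)$ at cost $3$, and merge the last two entries.
\end{proof}

\begin{lemma}\label{lem:const}
For integers $r\ge0$ and $0\le N\le2^r$, the pair $(t\pi^{2r+1}N,\,0)$ is $(8r+5)$-realizable.
\end{lemma}
\begin{proof}
We show by induction that $\pi^{2r}(-tM,2^r)$ is $(8r+2)$-realizable for all integers $0\le M\le2^{r-1}$. For $r=0$ this is the pair $(0,1)$. Assume the assertion for $r$. The first two operations of Lemma \ref{lem:moves}(c) change the first entry to $t\pi^{2r+1}(2^r-M)$ and to $t\pi^{2r+1}M$, respectively. Hence
\[
(t\pi^{2r+1}N,\ \pi^{2r}2^r)\quad\text{is $(8r+4)$-realizable for }0\le N\le2^r .
\]
Multiplying the two entries by $-\pi$ and $2\pi^2$ costs $6$ and gives the assertion for $r+1$. Deleting the last entry and appending $0$ instead gives the lemma.
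\end{proof}

We now return to coefficients in $R$.

\begin{theorem}\label{thm:isotropic}
Suppose $n\ge n(p)$. There exist $g\in\langle\sigma_4,\dots,\sigma_{n-2}\rangle\subset G$ and an isotropic vector $f\in L_{[5,n-1]}$ such that $e_4g=e_4+f$, and the coordinates of $f$ generate the ideal $\pi^\nu R$ for some $\nu\ge1$. If $n\ge2p+5$, we may take $\nu=1$.
\end{theorem}
\begin{proof}
We first choose $k_j$-realizable pairs $(a_j,0)$, $1\le j\le m$, and put $k:=1+\sum k_j$.

If $n\ge2p+5$, take $m=p$, $a_j=1$ and $k_j=2$. Then $k=2p+1$.

Otherwise $p$ is odd and $n\ge12\log_2p+56$. By Legendre's three-square theorem, $2p=N_1^2+N_2^2+N_3^2$ with $N_j\ge0$, and $p$ does not divide all the $N_j$. Let $r$ be minimal with $4^r\ge2p$. By Lemma \ref{lem:const}, we may take $m=3$, $a_j=t\pi^{2r+1}N_j$ and $k_j=8r+5$. Since $4^r<8p$, we have $k=24r+16<12\log_2p+52$.

In both cases $k+4\le n$. Moreover, in $R$ we have $\sum a_j\ov{a_j}=0$, and the ideal generated by the $a_j$ is generated by a power of $\pi$.

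We work on $k$ strands. On coordinates, $\sigma_i$ sends $(a,0)$ to $(\pi a,ta)$, and $\sigma_i^{-1}$ sends it to $(0,a)$. So the orbit of $e_1$ contains the vector made of the blocks $(\pi t^{j-1},0,\dots,0)$ of lengths $k_j$, followed by the entry $t^m$. Apply (\ref{eq:pair}) within each block. We obtain $z=e_1g_0$ with $g_0\in\beta_{k,p}(B_k)$, and vectors $\alpha_{i_1},\dots,\alpha_{i_m}$ with disjoint supports, such that $c_j:=\ip{\alpha_{i_j}}z$ is $-\pi a_j$ times a power of $t$. Put $g:=g_0\sigma_{i_1}\cdots\sigma_{i_m}g_0^{-1}$. By (\ref{eq:sigma}),
\[
e_1g=e_1+f,\qquad f=\Bigl(\sum_jc_j\alpha_{i_j}\Bigr)g_0^{-1}.
\]
The coordinates of $f$ generate the same ideal as the $c_j$, which has the required form. Since $\varepsilon(f)=0$, the first coordinate of $f$ satisfies
\[
-f_1=\ip{e_1}f=\sum_jc_j\ip z{\alpha_{i_j}}=t\sum_jc_j\ov{c_j}=0 .
\]
Thus $f\in L_{[2,k]}$, and $\ip ff=\ip{e_1+f}{e_1+f}=\ip{e_1}{e_1}=0$. Now shift all indices by $3$.
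\end{proof}

\section{Arithmeticity of the Image}

Throughout this section $n\ge n(p)$; in particular $n\ge9$. The goal is the following.

\begin{theorem}\label{thm:arith}
There is a nonzero ideal $\mathfrak b\subset R_0$ such that $G$ contains every $A\in\mathcal B(R)$ with $\det A=1$ and $A\equiv I\pmod{\mathfrak bR}$.
\end{theorem}

\begin{lemma}\label{lem:seed}
Let $f$ be as in Theorem \ref{thm:isotropic}. Then $G$ contains every $E(f,y,b)$ with $y\in L_{[1,4]}$.
\end{lemma}
\begin{proof}
We have $\alpha_3g=\alpha_3-f$, so $g^{-1}\sigma_3g$ is the map $x\mapsto x+\ip{\alpha_3-f}x(\alpha_3-f)$. By (\ref{eq:sigma}),
\[
x\,\sigma_3^{-1}g^{-1}\sigma_3g=x-\ip fx\alpha_3+\bigl(t^{-1}\ip{\alpha_3}x+\ip fx\bigr)f=xE(f,-\alpha_3,-t).
\]
Let $M$ be the set of $y\in L_{[1,4]}$ such that $E(f,y,b)\in G$ for some $b$. It is an additive group containing $\alpha_3$. It is invariant under $\langle\sigma_1,\sigma_2,\sigma_3\rangle$, which fixes $f$. Since $\alpha_3\sigma_3=-t\alpha_3$ and $\alpha_{i+1}\sigma_i=\alpha_{i+1}+\alpha_i$, we get $M=L_{[1,4]}$. As $\ip{\alpha_2}{\alpha_3}=1$, formula (\ref{eq:comm}) gives $E(f,0,\pi d)\in G$ for all $d\in R_0$. So all admissible $b$ occur.
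\end{proof}

\begin{definition}
Let $f\in L$ be any isotropic vector, and let $M$ be a submodule of $L\cap f^\perp$. The pair $(f,M)$ is \emph{full} if, for some $\ell$, the group $G$ contains every $E(f,y,b)$ with $y\in\rho^\ell M$ and $b\in\rho^\ell R$.
\end{definition}

\begin{lemma}\label{lem:full}
Let $f\in L$ be isotropic.
\begin{enumerate}
\item[(a)] If $(f,M_1)$ and $(f,M_2)$ are full, then so are $(f,M_1+M_2)$ and $(fg,M_1g)$ for $g\in G$. So is $(f,M)$ whenever $\pi^jM\subset M_1$ for some $j$.
\item[(b)] Let $Y\subset L\cap f^\perp$ be a set of isotropic vectors with span $M$, such that $E(f,cy,0)\in G$ for all $c\in R$ and $y\in Y$. Suppose that $\rho^\ell$ lies in the ideal generated by $\ip MM$. Then $E(f,0,b)\in G$ for all $b\in\pi\rho^\ell R_0$, and $(f,M)$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertion on sums follows from
\[
E(f,y_1+y_2,b)=E(f,y_1,Q(y_1))\,E\bigl(f,y_2,b-Q(y_1)-\ip{y_2}{y_1}\bigr).
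\]
The rest of (a) follows from (\ref{eq:conj}) and $\rho R=\pi^2R$.

In (b), the ideal is additively generated by the elements $\ip y{cy'}$ with $y,y'\in Y$. By (\ref{eq:comm}), $E(f,0,d-t\ov d)\in G$ for all $d$ in this ideal. Taking $d\in\rho^\ell R_0$ gives the first assertion. If $y=\rho^\ell\sum c_iy_i$ with $y_i\in Y$, then the product of the $E(f,\rho^\ell c_iy_i,0)$ is $E(f,y,b_0)$ with $b_0\in\rho^\ell R$. Any other admissible $b\in\rho^\ell R$ differs from $b_0$ by an element of $\pi R_0\cap\rho^\ell R=\pi\rho^\ell R_0$.
\end{proof}

\begin{lemma}\label{lem:spread}
The pair $(x,L\cap x^\perp)$ is full for $x=u$, for $x=w$, and for every isotropic $x\in L'$. Moreover, $E(u,0,b)\in G$ for all $b\in\pi\rho^\nu R_0$, where $\nu$ is as in Theorem \ref{thm:isotropic}.
\end{lemma}
\begin{proof}
Let $f$ be as in Theorem \ref{thm:isotropic}. The group $H:=\langle\sigma_5,\dots,\sigma_{n-1}\rangle$ fixes $u$. By Lemma \ref{lem:seed}, (\ref{eq:swap}) and (\ref{eq:conj}), we have $E(u,cy,0)\in G$ for all $c\in R$ and $y\in fH$. The span $M$ of $fH$ contains $f\sigma_i-f=(f_{i+1}-tf_i)\alpha_i$ for $5\le i<n$. Since $M$ is $H$-invariant and $\ip{\alpha_{j\pm1}}{\alpha_j}$ is a unit, $M$ contains $(f_{i+1}-tf_i)L_{[5,n]}$. As $f_n=0$, these coefficients generate $\pi^\nu R$. Thus $M\supset\pi^\nu L_{[5,n]}$, and $\ip{\pi^\nu\alpha_5}{\pi^\nu\alpha_6}=\rho^\nu$. Lemma \ref{lem:full} now gives the last assertion, and shows that $(u,L_{[5,n]})$ is full.

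Put $u^*:=u\delta^4\in L_{[n-3,n]}$. By (\ref{eq:shift}), the pair $(u^*,L_{[1,n-4]})$ is full. Let $i\ge6$ be the first position at which $u^*$ is nonzero. Then $\ip{u^*}{\alpha_{i-1}}$ is a unit, so there is $y\in L_{[5,n]}$ with $\ip{u^*}y=1$. Let $z\in L_{[1,5]}\cap u^\perp$. For large $\ell$, the element $h:=E(u^*,\rho^\ell z,Q(\rho^\ell z))$ lies in $G$. It fixes $u$, and $yh\in\rho^\ell z+L_{[5,n]}$. Hence $\rho^\ell z\in L_{[5,n]}+L_{[5,n]}h$, and $(u,Rz)$ is full by Lemma \ref{lem:full}(a). The module
\[
L\cap u^\perp=(L_{[1,5]}\cap u^\perp)+L_{[5,n]}
\]
is finitely generated, so $(u,L\cap u^\perp)$ is full. Applying $\sigma_4^{-1}$ gives the same for $w$.

Finally, let $x\in L'$ be isotropic. By (\ref{eq:swap}), Lemma \ref{lem:full}(b) applies to $x$ and $Y=\{\rho^\ell u,\rho^\ell w\}$ for large $\ell$. So $(x,P)$ is full. For $z\in L'\cap x^\perp$, the element $E(u,\rho^\ell z,Q(\rho^\ell z))\in G$ fixes $x$ and sends $w$ into $\rho^\ell z+P$. As before, $(x,Rz)$ is full. We conclude since $L\cap x^\perp=P+(L'\cap x^\perp)$.
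\end{proof}

Put $K:=\F_p(t)$ and $K_0:=\F_p(\rho)$. For a $K_0$-subgroup $\mathbf H$ of a general linear group and an ideal $\mathfrak a\subset R_0$, let $\mathbf H(\mathfrak a)$ be the group of elements of $\mathbf H(R_0)$ congruent to $I$ modulo $\mathfrak a$. We use the following known results.

\begin{theorem}\label{thm:cited}
Let $\mathbf G$ be an absolutely almost simple, simply connected linear algebraic group over $K_0$, of $K_0$-rank at least $2$. Let $\mathbf U^\pm$ be the unipotent radicals of two opposite minimal parabolic $K_0$-subgroups.
\begin{enumerate}
\item[(a)] For every nonzero ideal $\mathfrak a$, the groups $\mathbf U^+(\mathfrak a)$ and $\mathbf U^-(\mathfrak a)$ generate a subgroup of finite index in $\mathbf G(R_0)$.
\item[(b)] Every subgroup of finite index in $\mathbf G(R_0)$ contains $\mathbf G(\mathfrak b)$ for some nonzero ideal $\mathfrak b$.
\end{enumerate}
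\end{theorem}
\begin{proof}
Part (a) is the main theorem of \cite{Rag3}. For (b), the congruence kernel is central by \cite{Rag1,Rag2}, and hence dual to the metaplectic kernel. The latter is trivial by \cite{PRag}, since $\mathbf G$ is isotropic at the nonarchimedean place $\rho=\infty$. See also \cite[\S3.5 and Theorems 2, 3]{PRap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Let $V:=K\otimes L$. Since $\varepsilon(v)\ne0$, we have $K^n=V\oplus Kv$, and $(1+t)^{-1}\ip\cdot\cdot$ is a nondegenerate Hermitian form on $V$ for the separable extension $K/K_0$. The group $\mathbf G:=\mathrm{SU}(V)$ is absolutely almost simple and simply connected. Its $K_0$-rank is the Witt index $r$ of $V$, and $r\ge2$ because $u$ and $u\delta^4$ span a totally isotropic plane. Let $\mathbf G$ act on $K^n$ fixing $v$, and use the $K_0$-basis $\{e_i,te_i\}$. Then $\mathbf G(R_0)=\{A\in\mathcal B(R):\det A=1\}$.

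Choose $r$ mutually orthogonal hyperbolic planes in $V$, spanned by isotropic vectors $f_i,f_i'$, where $(f_1,f_1')=(u,w)$ and $f_i,f_i'\in L'$ for $i\ge2$. The flags given by $(f_i)$ and $(f_i')$ define opposite minimal parabolic subgroups. Each $A\in\mathbf U^+(K_0)$ has a unique expression
\[
A=E(f_r,y_r,b_r)\cdots E(f_1,y_1,b_1),
\]
with $y_i\in V$ orthogonal to the first $i$ planes. Indeed, $(y_1,b_1)$ is read off from $f_1'A$, the matrix $AE(f_1,y_1,b_1)^{-1}$ fixes the first plane, and we continue inductively. This also shows that the $K_0$-coordinates of $y_i$ and $b_i$ are polynomials over $K_0$ in the entries of $A-I$, without constant term.

Consequently, for any $\ell$ there is $\mathfrak a\ne0$ such that $y_i\in\rho^\ell L$ and $b_i\in\rho^\ell R$ for all $A\in\mathbf U^+(\mathfrak a)$. The same holds for $\mathbf U^-$. By Lemma \ref{lem:spread}, $G$ contains $\mathbf U^\pm(\mathfrak a)$ for some $\mathfrak a\ne0$. Now apply Theorem \ref{thm:cited}.
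\end{proof}

\section{Congruence Quotients of the Image}

We keep the assumption $n\ge n(p)$, and first treat the primes away from $t=1$.

\begin{lemma}\label{lem:away}
Let $\phi\in R_0$ be a positive power of an irreducible polynomial prime to $\rho$, and let $\Lambda=R/\phi R$. Let $\mathcal E\subset\mathcal B(\Lambda)$ be generated by all $E(u,y,b)$ and $E(w,y,b)$ with $y\in\Lambda\otimes L'$. Then $\mathcal E=\{A\in\mathcal B(\Lambda):\det A=1\}$.
\end{lemma}
\begin{proof}
In this proof, all modules are taken over $\Lambda$. This is a finite principal ideal ring in which $\pi$ is a unit, and it has one or two maximal ideals. If it has two, the residue field of $\Lambda_0=R_0/\phi R_0$ contains two distinct nonzero roots of $X^2-(2-\rho)X+1$, and so has at least three elements.

For $a\in\Lambda^\times$, let $D(a)\in\mathcal B(\Lambda)$ send $u$ to $\ov a^{\,-1}u$ and $w$ to $aw$, and fix $P^\perp$. These matrices form a group $\mathcal D$, which normalizes $\mathcal E$ by (\ref{eq:conj}). Put $\mathcal H:=\mathcal{ED}$. Call $z\in\Lambda^n$ \emph{regular} if $\ip Lz=\Lambda$.

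\medskip\noindent\emph{Claim 1. Regular vectors $z_1,z_2$ with $\varepsilon(z_1)=\varepsilon(z_2)$ and $\ip{z_1}{z_1}=\ip{z_2}{z_2}$ lie in the same $\mathcal H$-orbit.}

Write a regular vector as $z=au+cw+z'$ with $z'\in P^\perp$. The map $E(w,y,b)$ leaves $a$ unchanged and replaces $c$ by
\[
c-t^{-1}\ip y{z'}-ba .
\]
The elements $a,c$ and the ideal $\ip{L'}{z'}$ generate $\Lambda$. By the Chinese remainder theorem, we can choose $y\in L'$ so that the new $c$ lies in no maximal ideal containing $a$. Next apply $E(w,0,\pi\lambda)$ with $\lambda\in\Lambda_0$. Each maximal ideal contains $c-\pi\lambda a$ for at most one value of $\lambda$ in the residue field of $\Lambda_0$. So we can make $c$ a unit, and then $c=1$ by using $\mathcal D$.

We may thus assume $z_i=a_iu+w+z_i'$. Then $y:=z_2'-z_1'\in L'$. After applying $E(u,y,Q(y))$ to $z_1$, we may assume $z_1'=z_2'$. Now $\ip{z_1}{z_1}=\ip{z_2}{z_2}$ says that $b:=t(a_1-a_2)$ satisfies $b+t\ov b=0$, and $z_1E(u,0,b)=z_2$. This proves Claim 1.

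\medskip
For $y\in L$ and a unit $b$ admissible for $y$, define $S(y,b):x\mapsto x-b^{-1}\ip yxy$. Expanding shows that $S(y,b)\in\mathcal B(\Lambda)$, with inverse $S(y,t\ov b)$.

\medskip\noindent\emph{Claim 2. If $y$ is regular, then $S(y,b)\in\mathcal H$. In particular, $\sigma_i=S(\alpha_i,-1)\in\mathcal H$.}

By Claim 1 we may conjugate so that $y=u+bw$. Then $S:=S(y,b)$ preserves $P$ and fixes $P^\perp$. The proof of Claim 1, applied to $wS$ and $w$, needs only elements of $\mathcal H$ with these two properties. So $S$ is an element of $\mathcal H$ times an isometry which preserves $P$ and fixes $w$ and $P^\perp$. Such an isometry sends $u$ to $u+cw$ with $c+t\ov c=0$, and therefore equals $E(w,0,-c)$.

\medskip\noindent\emph{Claim 3. $\mathcal B(\Lambda)=\mathcal H$.}

Let $A\in\mathcal B(\Lambda)$. By Claim 1 we may assume $e_nA=e_n$. Suppose that $A$ fixes $e_{k+1},\dots,e_n$, where $1\le k<n$, and put $x:=e_kA$. The vector $x-e_k\in L$ is orthogonal to $e_n,\dots,e_{k+1}$, which forces its coordinates in these positions to vanish successively. Thus $x-e_k\in L_{[1,k]}$. If $k=1$, then $A=I$.

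Let $k\ge2$. The first $k$ colors $c_1,\dots,c_k$ of $x-t^{-k}v$ generate $\Lambda$. Otherwise, modulo some maximal ideal, $x$ would equal the $A$-fixed vector $t^{-k}(t,\dots,t^k,0,\dots,0)$, and hence so would $e_k$, which is absurd. If no $c_i$ is a unit, then there are two maximal ideals, and there are $i<j$ such that each maximal ideal contains exactly one of $c_i,c_j$. In that case $\pi c_i+tc_j$ is a unit. In either case, by (\ref{eq:color}), some $h\in\langle\sigma_1,\dots,\sigma_{k-1}\rangle$ makes the $k$-th color of $(x-t^{-k}v)h=xh-t^{-k}v$ a unit. Replacing $A$ by $Ah$, we may assume that $x_k-1$ is a unit.

Put $y:=x-e_k$ and $b:=\ov{y_k}$. Then $\ip y{e_k}=-b$, and $\ip xx=0$ shows that the unit $b$ is admissible for $y$. The vector $y$ is regular since $\ip{\alpha_k}y=-ty_k$. The matrix $S(y,b)\in\mathcal H$ sends $e_k$ to $x$ and fixes $e_{k+1},\dots,e_n$. So $AS(y,b)^{-1}$ fixes $e_k,\dots,e_n$, and Claim 3 follows by descending induction.

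\medskip
Since $\det D(a)=a/\ov a$, it remains to show that $D(a)\in\mathcal E$ when $a=\ov a$. For a unit $b$ with $b+t\ov b=0$, the element
\[
\omega(b):=E(u,0,b)\,E(w,0,-tb^{-1})\,E(u,0,b)
\]
sends $w$ to $-t^{-1}bu$ and $u$ to $tb^{-1}w$, and fixes $P^\perp$. Hence $D(a)=\omega(\pi a)\omega(\pi)^{-1}$.
\end{proof}

The next lemma is an analogue over $\F_p$ of Salter's density theorem. The filtration and the matrices $X_{ij}$, $Y_{ijl}$ are taken from \cite{Sal}. For $p=2$, brackets do not suffice, and we use the transvections of Lemma \ref{lem:spread}.

\begin{lemma}\label{lem:atone}
Let $A\in\Gamma_{n,p}$ with $\det A=1$, and let $m\ge1$. Then $gA\equiv I\pmod{\pi^m}$ for some $g\in G^1$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the localization of $R$ at $\pi R$. For $k\ge1$, we say that $B\in\mathcal B(\mathcal O)$ has \emph{$k$-th term} $Z\in M_n(\F_p)$ if $B\equiv I+\pi^kZ\pmod{\pi^{k+1}}$. Such terms add under multiplication. Since $B$ preserves $v$ and $\varepsilon$, the rows and columns of $Z$ sum to zero. The Gram matrix of the form is $\one\one^T-I$ modulo $\pi$, so unitarity gives $Z^T=(-1)^{k+1}Z$.

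If $k$ is even, then $Z$ has zero diagonal, even for $p=2$. Indeed, write $e_iB=e_i+\rho^{k/2}y$. This vector is isotropic, so $c:=\ip{e_i}y+\rho^{k/2}Q(y)$ satisfies $c+t\ov c=0$. By (\ref{eq:skew}), $-y_i\equiv c\equiv0\pmod\pi$.

It follows that $Z$ is a linear combination of the matrices $X_{ij}$ if $k$ is odd, and of the matrices $Y_{ijl}$ if $k$ is even, where
\[
X_{ij}:=(e_i-e_j)^T(e_i-e_j),\qquad Y_{ijl}:=(e_i-e_j)^T(e_j-e_l)-(e_j-e_l)^T(e_i-e_j).
\]

Let $\mathfrak l_k$ be the space of $k$-th terms of elements of $G^1$. It is invariant under permutations of the indices. We claim that $\mathfrak l_k$ contains all differences $X_{ij}-X_{i'j'}$ for odd $k$, and all $Y_{ijl}$ for even $k$. The conjugates of $\sigma_1^2$ in $G$ have determinant $t^2$, and every $-X_{ij}$ is the first term of one of them. This gives the case $k=1$. Taking commutators, it also gives $[X_{ij},\mathfrak l_k]\subset\mathfrak l_{k+1}$. We have
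\begin{gather*}
[X_{23},X_{12}-X_{45}]=Y_{123},\qquad [X_{12},Y_{123}]=2(X_{13}-X_{23}),\\
[X_{14},Y_{123}]=X_{13}+X_{24}-X_{12}-X_{34}.
\end{gather*}
The first identity passes from odd $k$ to $k+1$. The second passes from even $k$ to $k+1$ when $p$ is odd. When $p=2$, we have $n\ge2p+5$, so $\nu=1$. For even $k\ge2$, Lemma \ref{lem:spread} then gives $E(u,0,\pi\rho^{k/2})\in G^1$, whose $(k+1)$-th term is $u^Tu=\sum_{i<j\le4}X_{ij}$. Adding the third bracket gives $X_{14}-X_{23}\in\mathfrak l_{k+1}$. Its permutations span all differences, and the claim follows.

Let $\mathcal T$ be the group of elements of $\mathcal B(\mathcal O)$ of the form $T_c:x\mapsto x+c\ip{\alpha_1}x\alpha_1$ with $c\in\mathcal O$. The map $T_c$ has determinant $\lambda=1-(1+t)c$, and it lies in $\mathcal T$ if and only if $\lambda\ov\lambda=1$. We have $\sigma_1\in\mathcal T$. For each odd $k$, some element of $\mathcal T$ has $k$-th term $\pm X_{12}$. For $k=1$, take $\sigma_1^2$. For $k=2j+1\ge3$, put $a=1+t\rho^j$ and take $c=\ov\pi\rho^j/a$, for which $\lambda=\ov a/a$.

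We now find, for every $k\ge1$, elements $g\in G^1$ and $T_c\in\mathcal T$ with $gAT_c\equiv I\pmod{\pi^k}$. For $k=1$, choose $T_c\in\{I,\sigma_1\}$ so that $AT_c$ reduces to an even permutation, and use that $G^1=[G,G]$ maps onto the alternating group. For the inductive step, the $k$-th term of $gAT_c$ lies in $\mathfrak l_k$ for even $k$, and in $\mathfrak l_k+\F_pX_{12}$ for odd $k$. So we can cancel it by changing $g$ and $T_c$.

Take $k=m+1$. Comparing determinants gives $(1+t)c\in\pi^{m+1}\mathcal O$. Since $\pi^2$ does not divide $1+t$, we get $c\in\pi^m\mathcal O$, and so $gA\equiv I\pmod{\pi^m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:kernel}}

In this section we work over $\Z[t,t^{-1}]$, and no longer assume $n\ge n(p)$.

\begin{lemma}\label{lem:criterion}
Let $n\ge3$. If there is an $n$-realizable pair $(a,b)$ with $a\ne b$ and $a\equiv b\pmod p$, then $\ker\beta_{n,p}\ne\ker\beta_n$.
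\end{lemma}
\begin{proof}
Take $g$ as in (\ref{eq:pair}), and put $y:=\alpha_{n-1}g^{-1}\in L$. Then $-t\ov{y_1}=\ip y{e_1}=t^j(b-a)$, so $y_1$ is nonzero and divisible by $p$. The matrix $s:=g\sigma_{n-1}g^{-1}$ is the map $x\mapsto x+\ip yxy$. Let $\theta$ be the full twist on the strands $2,\dots,n$. Modulo $p$ we have $y\in L_{[2,n]}$, so $y\theta\equiv t^{n-1}y$. Hence $s$ and $\theta$ commute modulo $p$.

If they commuted over $\Z[t,t^{-1}]$, then $y\theta$ would be proportional to $y$. The two vectors have the same nonzero first coordinate, so $y\theta=y$. Then $(t^{n-1}-1)y\equiv0\pmod p$, which is impossible because $yg=\alpha_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
It suffices to find a $12$-realizable pair as in Lemma \ref{lem:criterion}. By Lemma \ref{lem:moves}, passing from $\pi^j(tj,1)$ to $\pi^{j+1}(t(j+1),1)$ costs $2$. Hence $(pt\pi^p,0)$ is $(2p+3)$-realizable, which settles $p=2,3$.

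Let $p\ge5$. Put $m:=p^2$, so that $m\equiv1\pmod 6$, and put $\Phi:=1+t+t^{-1}$. By Lemma \ref{lem:moves}(b), the list $(\pi,\pi,\pi,\pi,1)$ is $5$-realizable. Therefore
\[
\pi\cdot(0,0,1,1,\ 1,1,0,0)
\]
is $9$-realizable. We apply operations of cost $0$ to its two halves, omitting the common factor $\pi$.

Merge the left half to $(0,t,1)$. By (\ref{eq:color}), the operation
\[
h(a,b,c):=(\pi a+tc,\ a,\ t^{-1}b+\ov\pi c)
\]
has cost $0$. Its characteristic polynomial is $(X-1)(X^2-\tau X+1)$, where $\tau=1-t-t^{-1}$. Let $\lambda^{\pm1}$ be the roots of the quadratic factor, and put $V_j:=\lambda^j+\lambda^{-j}\in\Z[\tau]$. The first entry of $h^j(0,t,1)$ is $t(2-V_j)/\Phi$, because both sequences satisfy the recurrence given by the characteristic polynomial and take the values $t,0,t$ at $j=-1,0,1$. So the left half yields the entry
\[
s_1=t(2-V_m)/\Phi .
\]

The full twist on $k$ strands fixes $v$ and multiplies $L$ by $t^k$. It therefore changes colors $c_1,\dots,c_k$ by $c_i\mapsto\gamma+t^k(c_i-\gamma)$, where $\gamma=\sum t^ic_i/\sum t^i$. In the right half $(1,1,0,0)$, apply $(m-1)/3$ full twists to the last three entries. The second entry becomes $1-(1+t)(1-t^{m-1})/\Phi$. Then apply $-(m+1)/2$ full twists to the first two entries. The first entry becomes
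\[
s_2=1-\frac{t(1-t^{m-1})(1-t^{-m-1})}{\Phi}=\frac{1+t^m+t^{-m}}{\Phi}.
\]

Thus $(a,b):=\pi(s_1,s_2)$ is $9$-realizable, and
\[
\Phi\cdot(a-tb)=\pi t\,(1-t^m-t^{-m}-V_m).
\]
Since $m$ is a power of $p$, we have $V_m\equiv\tau^m\equiv1-t^m-t^{-m}\pmod p$. So $p$ divides $a-tb$. At $t=-1$ we have $\tau=3$ and $V_m>3=1-t^m-t^{-m}$. So $a-tb\ne0$.

At cost $3$, we pass from $(a,b)$ to $(ta,b)$, then to $(ta,-\pi a,b)$, and then to $(ta,-\pi a,\pi b,b)$. Merging the last two entries twice gives the $12$-realizable pair
\[
\bigl(ta,\ -\pi^2a+t(\pi^2+t)b\bigr).
\]
The difference of its entries is $(\pi^2+t)(a-tb)$, which is nonzero and divisible by $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:image}}

\begin{proof}[Proof of (a)]
Let $\mathfrak b$ be as in Theorem \ref{thm:arith}. Shrinking it, we may assume that it is generated by $\rho^m\phi_1\cdots\phi_s$, where $m\ge1$ and the $\phi_j$ are pairwise coprime and as in Lemma \ref{lem:away}. By Lemma \ref{lem:spread}, we may also assume that $G$ contains all $E(u,y,b)$ and $E(w,y,b)$ with $y\in\rho^mL'$ and $b\in\rho^mR$.

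Let $A\in\Gamma_{n,p}$. By Lemmas \ref{lem:det} and \ref{lem:atone}, after multiplying by elements of $G$ we may assume that $\det A=1$ and $A\equiv I\pmod{\rho^m}$.

Fix $j$. Choose $\chi\in R_0$ with $\chi\equiv1$ modulo $\phi_j$, and $\chi\equiv0$ modulo $\rho^m$ and modulo every $\phi_i$ with $i\ne j$. For $x\in\{u,w\}$, $y\in L'$ and $\lambda\in R_0$, the matrix
\[
E\bigl(x,\ \chi y,\ Q(\chi y)+\pi\chi\lambda\bigr)
\]
lies in $G^1$ and is trivial modulo $\rho^m$ and these $\phi_i$. Modulo $\phi_j$, such matrices give all the generators in Lemma \ref{lem:away}. So we can make $A\equiv I\pmod{\phi_j}$ without changing $A$ modulo the other factors. Doing this for every $j$, we reach $A\equiv I\pmod{\mathfrak bR}$. Then $A\in G$ by Theorem \ref{thm:arith}.
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{lem:center}, it suffices to derive a contradiction from $G=\Gamma_{n,p}$. Let $\Lambda:=R/(1-t+t^2)$, a ring with $p^2$ elements in which $\pi$ is a unit. By (\ref{eq:sigma}), $\sigma_i^3=I$ over $\Lambda$. Coxeter \cite{Cox} proved that the quotient of $B_n$ by the relations $\sigma_i^3=1$ has order $648$ for $n=4$ and order $155520$ for $n=5$. Since $-t$ has order $3$ in $\Lambda^\times$, the order of the image of $G^1$ over $\Lambda$ divides $2^3\cdot3^3$ for $n=4$, and $2^7\cdot3^4\cdot5$ for $n=5$.

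The matrices $E(u,y,b)$ with $y\in\pi(L\cap u^\perp)$ form a $p$-group $U$. They are congruent to $I$ modulo $\pi$, so $U\subset\Gamma_{n,p}$, and hence $U\subset G^1$. Write $L\cap u^\perp=Ru\oplus M$. This module is a direct summand of $R^n$, and $M$ is free of rank $n-3$. Since $\ip u{e_4}=-1$, we have
\[
e_4E(u,y,b)=e_4-y-t^{-1}\bigl(\ip y{e_4}-b\bigr)u .
\]
So for $y\in\pi M$, the image of $E(u,y,b)$ over $\Lambda$ determines the images of $y$ and $b$. Therefore the image of $U$ has order at least $p^{2(n-3)}\cdot p$. As $p$ is odd, this leaves only the case $n=4$, $p=3$.

In that case, set $t=-1$. Then $v\in L$, and $G$ acts on the plane $L/\F_3v$ through $\mathrm{SL}(2,\F_3)$. Hence $G^1=[G,G]$ acts through the commutator subgroup of $\mathrm{SL}(2,\F_3)$, which has order $8$. But $u=(0,1,1,1)$ is not a multiple of $v$, and $\ip u{\alpha_1}\ne0$. So $E(u,0,\pi)\in G^1$ acts as a transvection of order $3$, a contradiction.
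\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Membership is decided by checking the conditions which define $\Gamma_{n,p}$. The group $G^1$ has finite index in $\mathbf G(R_0)$, where $\mathbf G=\mathrm{SU}(V)$ as in Section 4. The place $\rho=\infty$ splits in $K$, so $\mathbf G$ has rank $n-2\ge7$ over the completion. By \cite{BKW}, an $S$-arithmetic subgroup of an isotropic absolutely almost simple group over a global function field is finitely presented when the sum of the local ranks is at least $3$. So $G^1$ is finitely presented, and so is $G\cong G^1\rtimes\Z$. Finally, the kernel of a surjection from a finitely generated group onto a finitely presented group is the normal closure of a finite set.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BB} V. Bharathram and J. S. Birman, \emph{On the Burau representation of $B_3$}, arXiv:2208.12378 (version of August 2022).
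\bibitem{BBB} V. Bharathram, J. S. Birman and T. E. Brendle, \emph{The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283.
\bibitem{Big} S. Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. 3 (1999), 397--404.
\bibitem{Bir} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton, 1974.
\bibitem{BKW} K.-U. Bux, R. K\"ohl and S. Witzel, \emph{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem}, Ann. of Math. 177 (2013), 311--366.
\bibitem{CL1} D. Cooper and D. D. Long, \emph{A presentation for the image of $\mathrm{Burau}(4)\otimes Z_2$}, Invent. Math. 127 (1997), 535--570.
\bibitem{CL2} D. Cooper and D. D. Long, \emph{On the Burau representation modulo a small prime}, Geom. Topol. Monogr. 1 (1998), 127--138.
\bibitem{Cox} H. S. M. Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth Canadian Math. Congress (Banff, 1957), Toronto, 1959, 95--122.
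\bibitem{Eic} M. Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, 1952.
\bibitem{GWY} J. Gibson, G. Williamson and O. Yacobi, \emph{4-strand Burau is unfaithful modulo 5}, arXiv:2310.02403.
\bibitem{Lee3} D. Lee, \emph{Salter's question on the image of the Burau representation of $B_3$}, arXiv:2405.16607.
\bibitem{Lee} D. Lee, \emph{On the Burau representation of $B_3$ modulo $p$}, arXiv:2406.14538.
\bibitem{Lee4} D. Lee, \emph{Salter's question on the image of the Burau representation of $B_4$}, arXiv:2412.11853.
\bibitem{LP} D. D. Long and M. Paton, \emph{The Burau representation is not faithful for $n\ge6$}, Topology 32 (1993), 439--447.
\bibitem{MP} W. Magnus and A. Peluso, \emph{On a theorem of V. I. Arnol'd}, Comm. Pure Appl. Math. 22 (1969), 683--692.
\bibitem{Moo} J. A. Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. 25 (1991), 379--384.
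\bibitem{Mur} K. Murasugi, \emph{On periodic knots}, Comment. Math. Helv. 46 (1971), 162--174.
\bibitem{PRag} G. Prasad and M. S. Raghunathan, \emph{On the congruence subgroup problem: determination of the ``metaplectic kernel''}, Invent. Math. 71 (1983), 21--42.
\bibitem{PRap} G. Prasad and A. S. Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre}, arXiv:0809.1622.
\bibitem{Rag1} M. S. Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES 46 (1976), 107--161.
\bibitem{Rag2} M. S. Raghunathan, \emph{On the congruence subgroup problem, II}, Invent. Math. 85 (1986), 73--117.
\bibitem{Rag3} M. S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. 152 (1992), 365--373.
\bibitem{Sal} N. Salter, \emph{Linear-central filtrations and the image of the Burau representation}, Geom. Dedicata 211 (2021), 145--163.
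\bibitem{Squ} C. C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984), 199--202.
\bibitem{Ven} T. N. Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. 179 (2014), 1041--1083.
\end{thebibliography}

\end{document}
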